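\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{stm}{}[subsection]
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathcal C}
\def\p{\partial}
\def\e{\varepsilon}
\def\s{\sigma}
\def\dist{\mathrm{dist}}
\def\mn{\medskip\noindent}
\def\btl{$\blacktriangleleft$}
\def\btr{$\blacktriangleright$}
\title{CUBIC EMBEDDINGS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
A {\it cubic manifold} is a closed manifold made of faces of the standard
cubic lattice. We show that every closed smooth submanifold of $\R^m$, of any
codimension, is ambient isotopic to a cubic one, and that every smooth isotopy
can be followed by elementary cube moves. On the other hand, for $n\ge286$ we
construct an unknotted cubic $n$-sphere in $\R^{n+2}$ which cannot be reduced
to the boundary of a cube by such moves. This disproves a conjecture of
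Hinojosa, Verjovsky and Verjovsky Marcotte.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Cubic manifolds and cube moves}

Let $\C_h$ be the decomposition of $\R^m$ into cubes with side $h$ and vertices
in $h\Z^m$. A {\it cubic manifold} is a finite subcomplex $K\subset\C_h$ which
is a closed topological manifold. Throughout, $n=\dim K>0$ and $q=m-n>0$.

Suppose that an $(n+1)$-dimensional cube $Q$ of the lattice meets $K$ in a union
of facets of $Q$ which is an $n$-disk. The {\it cube move} across $Q$ replaces
this disk by the union of the other facets. The result is again a cubic
manifold; as a chain mod $2$ it equals $K+\p Q$. Two cubic manifolds are
{\it equivalent} if they are connected by a finite sequence of cube moves and
subdivisions $\C_h\to\C_{h/N}$ of the lattice.

\subsection{Main results and the idea of the proof}

We associate with every closed smooth submanifold $V^n\subset\R^m$ its
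{\it cubic models}. They are cubic manifolds obtained from $V$ by a $C^0$-small
ambient isotopy (Theorem \ref{main}), and the models of smoothly isotopic
submanifolds are equivalent (Theorem \ref{param}). Nothing is assumed about the
codimension or the normal bundle.

For a plane curve one simply draws a staircase. In higher dimensions it is not
clear how to fit staircases of different slopes together without losing the
manifold property. We avoid this question by putting all the zigzags into the
ambient space in advance. There is a tiling of $\R^m$ by lattice boxes, laid
like bricks in a wall, which is dual to a triangulation. The vertices of a
triangulation, unlike those of a cubulation, can be perturbed independently.
After such a perturbation $V$ meets each simplex in the same way as an affine
plane does. The faces of the bricks dual to the simplices met by $V$ form the
cubic model. During an isotopy the model jumps across faces of bricks, and the
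main work is to decompose such a jump into cube moves.

\subsection{Applications}

It follows that every closed smooth $n$-manifold is a subcomplex of the cubic
lattice of dimension $2n$ (see \ref{dimension}). Theorem \ref{param} also
shows that the conjectured Reidemeister theorem for cubic $n$-knots, recalled
below, holds in all dimensions for cubic models. In Section \ref{sec:conj} we
show that it is false for arbitrary cubic knots: an unknotted cubic sphere can
have a vertex which no cube move ever touches.

\subsection{History of the problem}

{\bf A. Embeddings into the lattice.}
The study of cubical complexes lying in the standard lattice goes back to a
question of S.~P.~Novikov, see \cite{DSS} and \cite{Fu}. Every triangulated
manifold has a cubical subdivision which embeds in some lattice, but the
dimension of the lattice in this construction depends on the triangulation.
M.~Boege, G.~Hinojosa and A.~Verjovsky \cite{BHV} considered the problem of
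moving a given smooth submanifold into the lattice of its own ambient space.
They solved it in codimension $1$, and in codimension $2$ when the normal bundle
is trivial. Codimension one immersions were treated by A.~Schwartz and
G.~M.~Ziegler \cite{SZ}. The method of \cite{BHV} presents $V$ as a two-sided
hypersurface in a hypersurface, so it cannot handle a non-trivial normal bundle.

Earlier, L.~Funar \cite{Fu} had associated a dual cubic complex with a
submanifold which meets every cube in a standard way, and had observed that the
passage through a vertex produces a cube move. He worked in a lattice of large
dimension. The possibility of reaching such a standard position is stated in
the proof of \cite[Proposition 3.1]{Fu} without an argument. We use the same
idea of duality, but do not need this statement.

\mn
{\bf B. Cube moves.}
Isotopic cubic knots in $\R^3$ are equivalent, see \cite{JW} and \cite{HVV}.
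G.~Hinojosa, A.~Verjovsky and C.~Verjovsky Marcotte conjectured in
\cite[Remark 1.1]{HVV} that the same holds for cubic $n$-knots in $\R^{n+2}$
for all $n$. The case $n=2$ was confirmed in \cite{DHV}. Our counterexample is
built from H.~T.~Hall's non-extendable partial shelling of a cross-polytope
\cite{Ha}. We use its translation into the language of subsets of the discrete
cube, which is due to J.~Chalopin, V.~Chepoi, S.~Moran and M.~K.~Warmuth
\cite{CCMW}.

\mn
{\bf C. Methods.}
The perturbation of vertices in Section \ref{sec:jig} and the complex
$\widehat V$ in Section \ref{sec:exist} come from H.~Whitney's proof of the
triangulation theorem \cite[Chapter IV]{Wh}. We give complete arguments,
since we need a relative version and an ambient isotopy. Brick tilings are due
to H.~Lebesgue; for an account of them and of Freudenthal's triangulation see
\cite{Iv}. The last step in Section \ref{sec:lemma} is the dual form of the
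line shelling of H.~Bruggesser and P.~Mani \cite{BM}.

\subsection{Remark}

We use basic PL topology as in \cite{RS}. Ambient isotopies are isotopies
through homeomorphisms. A {\it box} is a product of compact intervals with
rational endpoints; a coordinate is {\it degenerate} for a box if the
corresponding interval is a point. Our approximation theorems concern smooth
submanifolds, and we make no claim about non-smoothable PL submanifolds.

\section{Cubic approximation of submanifolds and isotopies}

\subsection{The brick wall}

Define a linear automorphism $\ell$ of $\R^m$ and the {\it bricks} $B_v$,
$v\in\Z^m$, by
$$\ell_i(v)=mv_i-\sum_{j>i}v_j,\qquad B_v=\ell(v)+[0,m]^m.$$
The bricks cover $\R^m$: given a point, choose $v_m$, then $v_{m-1}$, and so on.

The {\it Freudenthal triangulation} of $\R^m$ is cut out by the hyperplanes
$x_i\in\Z$ and $x_i-x_j\in\Z$. Its simplices are spanned by the chains
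$v^0<\dots<v^k\le v^0+(1,\dots,1)$ in the coordinatewise order on $\Z^m$.
Let $T^0$ be its image under $\ell$. We label the vertices of $T^0$ by $\Z^m$,
and put $B_\s=\bigcap_{v\in\s}B_v$ for a non-empty set of vertices $\s$.
We write $\s w$ for $\s\cup\{w\}$.

\begin{stm}\label{bricks}
{\bf (Duality)}
\begin{itemize}
\item[(a)] $B_\s\neq\emptyset$ if and only if $\s$ is a simplex of $T^0$. In
this case $B_\s$ is a box with integer vertices of dimension $m-\dim\s$.
\item[(b)] The boundary of $B_\s$ is the union of the boxes $B_{\s w}$, where
$w$ runs over the vertices of the link of $\s$.
\item[(c)] If $\dim B_\s>0$, then one of the boxes $B_{\s w}$ is a whole facet
of $B_\s$.
\end{itemize}
\end{stm}

\noindent{\bf Proof.}
(a) Let $u=w-v\neq0$ have its last non-zero entry in position $k$, say $u_k>0$.
The bricks $B_v$ and $B_w$ meet exactly when $|\ell_i(u)|\le m$ for all $i$.
For $i>k$ we have $\ell_i(u)=0$. For $i=k$ the inequality means $u_k=1$, and it
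is then an equality. Let $i<k$ and suppose $u_j\in\{0,1\}$ for all $j>i$. Then
$0<\sum_{j>i}u_j<m$, so the $i$-th inequality holds exactly when
$u_i\in\{0,1\}$, and it is then strict. Thus two bricks meet if and only if
$\pm u\in\{0,1\}^m$, and $k$ is the only degenerate coordinate of their
intersection.

Boxes which meet pairwise have a common point, and a coordinate is degenerate
for the total intersection exactly when it is degenerate for some pair. Hence
$B_\s\ne\emptyset$ precisely for the chains described above. The degenerate
coordinates of $B_\s$ are the last non-zero positions of the vectors
$v^{r}-v^{r-1}$. They are distinct, because these vectors have disjoint supports.

(b) The box $B_{\s w}$ has one more degenerate coordinate than $B_\s$. Two
non-degenerate intervals with a single common point meet in an endpoint, so
$B_{\s w}\subset\p B_\s$. Conversely, a point $x\in\p B_\s$ lies in a facet of
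some $B_v$, $v\in\s$, orthogonal to a non-degenerate direction $i$ of $B_\s$.
Approximate $x$ by relatively interior points of this facet. Infinitely many of
them lie in one brick $B_w\neq B_v$. Then $x\in B_w$, and the degenerate
coordinate of $B_v\cap B_w$ can only be $i$. Hence $w\notin\s$.

(c) Let $i$ be the first non-degenerate coordinate of $B_\s$. By (b), some
$B_{\s w}$ lies in a facet orthogonal to this direction. Then $i$ is the last
non-zero position of $w-v$ for some $v\in\s$. So $B_w$ and $B_v$ have the same
intervals in all coordinates $j>i$, and $B_{\s w}$ is the whole facet.\qed

\subsection{Jiggling}\label{sec:jig}

{\bf A. Definitions.}
A {\it jiggling} is obtained from $T^0$ by moving every vertex by less than
$\delta$. We identify the simplices of all jigglings with those of $T^0$. The
number $\delta=\delta(m)>0$ is chosen so small that the simplexwise affine map
from $T^0$ to a jiggling differs from the identity by a $\frac12$-Lipschitz map.
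In particular, every jiggling is a triangulation of $\R^m$.

We impose one more condition on $\delta$. Let $\psi$ be the quadratic form with
$\psi(\ell(x))=\sum x_i^2+\sum_{i<j}(x_i-x_j)^2$. Its simplexwise affine
interpolation on $T^0$ is the sum of the interpolations of the separate squares,
so it is strictly convex across each $(m-1)$-simplex. Up to translation this is
a finite set of open conditions on the vertices. We require that they hold for
every jiggling. This has the following consequence.

\mn
$(*)$ {\it Let $\tau$ be a simplex of a jiggling, $\dim\tau<m$. Project its star
along the affine hull of $\tau$. The resulting fan consists of the cones over
the proper faces of a simplicial convex polytope.}

\mn
Indeed, subtract from the interpolation of $\psi$ an affine function which
supports it exactly along $\tau$. Near an interior point of $\tau$ the
difference comes from a positive, strictly convex, conewise linear function on
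the fan. A sublevel set of this function is the required polytope.

Fix $d=d(m)\ge1$ such that all simplices of all jigglings have diameter at most
$d-\delta$. A closed smooth submanifold $V^n\subset\R^m$ is {\it $\eta$-flat} if
it has a tubular neighborhood of radius $10d$, with normal projection $\pi$,
and the following holds for every $p\in V$. If $\pi_P$ is the orthogonal
projection to the affine tangent plane $P$ at $p$, then $\pi-\pi_P$ and its
differential have norm at most $\eta$ on the ball $B(p,10d)$. For any $V$ and
$\eta$ the dilated submanifold $h^{-1}V$ is $\eta$-flat for all small $h$,
uniformly in compact families.

Given $p$, we denote by $\lambda:\R^m\to\R^q$ the affine orthogonal projection
along $P$ with $P=\lambda^{-1}(0)$. Then
$$\big|\,\dist(x,V)-|\lambda(x)|\,\big|\le\eta\qquad\text{on }B(p,10d).\eqno(1)$$
A jiggling is {\it $c$-admissible} for $V$ if all its simplices of dimension
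less than $q$ are at distance at least $c$ from $V$. A {\it mixture} of two
jigglings takes the position of each vertex from one or the other.

\mn
{\bf B. Admissible jigglings.}

\begin{stm}\label{jig}
{\bf (Existence and comparison)}
There is $\theta=\theta(m)\in(0,1)$ with the following properties. Let
$0<c\le1$, and let $V$ be $\eta$-flat with $2\eta\le\theta c$.
\begin{itemize}
\item[(a)] There is a $\theta c$-admissible jiggling.
\item[(b)] For any $c$-admissible jigglings $T_0,T_1$ there is a jiggling $T$
such that all mixtures of $T$ with $T_0$, and of $T$ with $T_1$, are
$\theta c$-admissible.
\end{itemize}
\end{stm}

\noindent{\bf Proof.}
We prove (b); for (a) omit all old positions from the argument. Enumerate the
vertices and choose their new positions one by one. Call a simplex of dimension
less than $q$ {\it available of type $j$} if $j$ of its vertices are in new
positions which have already been chosen, and the others are all in their
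$T_0$-positions or all in their $T_1$-positions. We keep every such simplex at
distance at least $c_j=(b/2)^jc$ from $V$. The constant $b=b(m)\in(0,1)$ is
defined below, and $\theta=(b/2)^m$. Initially the condition holds by assumption.

Let $v$ be the next vertex. If $\dist(\ell(v),V)\ge d+1$, any position will do.
Otherwise take $p\in V$ nearest to $\ell(v)$, so that (1) holds on all simplices
containing $v$. Consider the available simplices $\tau$ of dimension at most
$q-2$ in the link of $v$, together with the empty simplex. Their number is
bounded in terms of $m$, and the linear span of each $\lambda(\tau)$ is a proper
subspace of $\R^q$. By comparing volumes we find $a=a(m)\in(0,1)$ and a point
$v'$ with $|v'-\ell(v)|<\delta$ such that $\lambda(v')$ is at distance at least
$a$ from all these subspaces. Put $b=a/(a+d)$.

For $x=tv'+(1-t)y$, where $y\in\tau$ and $0\le t\le1$, we have
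$|\lambda(x)|\ge ta$ and $|\lambda(x)|\ge|\lambda(y)|-td$. Hence
$|\lambda(x)|\ge b|\lambda(y)|$. If $\tau$ has type $j-1$, then (1) gives
$$\dist(x,V)\ge b(c_{j-1}-\eta)-\eta\ge2c_j-2\eta\ge c_j.$$
Finally, $\dist(v',V)\ge a-\eta\ge c_1$. So we may place $v$ at $v'$.\qed

\mn
{\bf C. Marked simplices.}
From now on $\eta=\eta(m)\le\theta^2/100$ is a sufficiently small constant; the
remaining requirements on it appear in Section \ref{sec:exist}. Let $V$ be
$\eta$-flat. A simplex $\s$ of a jiggling is {\it marked} if
$\dist(\s,V)\le\eta$. A simplex with a marked face is marked.

\begin{stm}\label{marked}
{\bf (Linearization)}
Let $\s\subset B(p,10d)$, $p\in V$, be a simplex of a $c$-admissible jiggling,
where $c\ge\theta^2/2$. The following conditions are equivalent:
$$\s\text{ is marked};\qquad \dist(\s,V)<c/2;\qquad \s\cap P\neq\emptyset.$$
If they hold, then for every $x\in\s$ with $|\lambda(x)|\le c/2$ there is
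$x'\in\s\cap P$ with $|x-x'|\le 2d|\lambda(x)|/c$ whose barycentric coordinates
are at least half of those of $x$.
\end{stm}

\noindent{\bf Proof.}
By Carath\'eodory's theorem the boundary of the polytope $\lambda(\s)$ in $\R^q$
is covered by the images of faces of dimension less than $q$. By (1) it misses
the open ball of radius $3c/4$ about $0$. If $\dist(\s,V)<c/2$, then
$\lambda(\s)$ meets this ball and therefore contains it. Hence $\s$ meets $P$.
The other implications are immediate from (1) and $\eta<c/2$. If
$\lambda(x)\ne0$, choose $z\in\s$ with
$\lambda(z)=-\frac c2\lambda(x)/|\lambda(x)|$, and put $x'=(1-t)x+tz$ with
$t=|\lambda(x)|/(\frac c2+|\lambda(x)|)\le\frac12$.\qed

\subsection{Main theorems}

For an $\eta$-flat $V$ and a jiggling $T$ as in \ref{marked}, put
$$K(V,T)=\bigcup_{\s\ \mathrm{marked}}B_\s .$$
Every marked simplex has a marked face of dimension exactly $q$, by \ref{marked}
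and Carath\'eodory's theorem. So $K(V,T)$ is a finite union of $n$-dimensional
faces of $\C_1$. For an arbitrary $V$, and $h$ such that $h^{-1}V$ is
$\eta$-flat, a {\it cubic model} of $V$ in $\C_h$ is a set $hK(h^{-1}V,T)$,
where $T$ is $\theta$-admissible for $h^{-1}V$. By \ref{jig}(a), cubic models
exist for all small $h$.

\begin{stm}\label{main}
{\bf (Cubic approximation of a submanifold)}
Let $V^n\subset\R^m$ be a closed smooth submanifold and $K\subset\C_h$ a cubic
model of $V$. Then $K$ is a locally flat PL submanifold, and there is an ambient
isotopy $g_t:\R^m\to\R^m$, $t\in[0,1]$, such that
\begin{itemize}
\item $g_0=\mathrm{id}$ and $g_1(V)=K$;
\item $|g_t(x)-x|\le Ch$ for all $t,x$, where $C$ depends only on $m$;
\item $g_1^{-1}|_K$ is a smooth triangulation of $V$, for a suitable simplicial
structure on $K$.
\end{itemize}
\end{stm}

\begin{stm}\label{param}
{\bf (Cubic approximation of an isotopy)}
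Let $V_t\subset\R^m$, $t\in[0,1]$, be a smooth isotopy of closed submanifolds.
Then for all sufficiently small $h$, any cubic models of $V_0$ and $V_1$ in
$\C_h$ are equivalent.
\end{stm}

\noindent
In both proofs we rescale so that $h=1$ and the submanifolds are $\eta$-flat.

\subsection{Proof of Theorem \ref{main}}\label{sec:exist}

Let $K=K(V,T)$. All implied constants depend only on $m$, and not on $\eta$.

\mn
{\bf A. A derived subdivision.}
We choose an interior point $p_\s$ in each simplex $\s$ of $T$. If $\s$ is not
marked, take its barycenter. If it is marked, start from a point of $\s\cap P$,
where $P$ is the tangent plane at a nearest point of $V$. Move the fraction
$\theta/2d$ of the way to the barycenter, and apply \ref{marked}. This gives a
point $p_\s$ with $\dist(p_\s,V)\le\eta$ and with all barycentric coordinates at
least $\theta/(4d(m+1))$.

Let $T'$ be the derived subdivision with vertices $p_\s$. Up to translation its
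simplices belong to a compact family of non-degenerate simplices, which depends
only on $m$. Let $\widehat V\subset T'$ be the full subcomplex spanned by the
points $p_\s$ with $\s$ marked.

\mn
{\bf B. From $V$ to $\widehat V$.}
Fix $p\in V$, with tangent plane $P$. For a marked $\s\subset B(p,10d)$ we have
$|\lambda(p_\s)|\le2\eta$. By \ref{marked} we can move $p_\s$ by $O(\eta)$ to an
interior point $p'_\s$ of $\s$ lying on $P$. Keep the other vertices of $T'$
fixed and extend affinely over the simplices of $T'$. We obtain a PL
homeomorphism $\varphi$ which preserves each simplex of $T$. It differs from the
identity by $O(\eta)$, both in the uniform and in the Lipschitz norm.

We have $\varphi(\widehat V\cap\s)=P\cap\s$ for all $\s\subset B(p,10d)$. Indeed,
both sets are empty if $\s$ is not marked. Otherwise both are cones with vertex
$p'_\s$ over their intersections with $\p\s$, and we argue by induction on
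$\dim\s$. Thus $\varphi(\widehat V)$ coincides with $P$ in $B(p,8d)$. Every point
of $\widehat V$ lies within $2d$ of $V$, so $\widehat V$ is a closed locally flat
PL submanifold.

On the disk $P\cap B(p,6d)$ the map $\pi\circ\varphi^{-1}$ differs from the
inclusion by $O(\eta)$ in both norms. So, if $\eta$ is small enough, $\pi$ is
bi-Lipschitz on $\widehat V\cap B(p,5d)$. This set contains all points of
$\widehat V$ which project to $p$. Therefore $\pi:\widehat V\to V$ is injective,
and is a smooth immersion on every simplex. Its image is closed, and is open by
invariance of domain. It meets every component of $V$, since
$\pi\varphi^{-1}(p)$ is $O(\eta)$-close to $p$. Hence $\pi|_{\widehat V}$ is a
smooth triangulation of $V$.

It follows that $\widehat V=\{p+s(p)\}$ for a continuous normal field $s$ on $V$
with $|s|\le2d$. Put $\chi(r)=\max(0,1-r/5d)$. The maps
$$x\longmapsto x+t\,\chi(|x-\pi(x)|)\,s(\pi(x)),\qquad t\in[0,1],$$
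extended by the identity, form an ambient isotopy: on each normal disk they
differ from the identity by a contraction. This isotopy takes $V$ to
$\widehat V$.

\mn
{\bf C. From $\widehat V$ to $K$.}
Let $z_\s$ be the center of $B_\s$. By \ref{bricks}, the relative interiors of
the boxes $B_\s$ partition $\R^m$. Coning from the centers, in order of
increasing dimension, we triangulate $\R^m$ by the simplices
$[z_{\s_0},\dots,z_{\s_r}]$ with $\s_0\subset\dots\subset\s_r$. The box $B_\s$ is
the union of those with $\s\subset\s_0$. Hence $p_\s\mapsto z_\s$ defines a PL
homeomorphism $H$ of $\R^m$ with $H(\widehat V)=K$. It moves points by a distance
bounded in terms of $m$. The Alexander isotopy $H_t(x)=tH(x/t)$,
$H_0=\mathrm{id}$, obeys the same bound. The isotopy from {\bf B}, followed by
$H_t$, is the required $g_t$.\qed

\subsection{Main lemma}\label{sec:lemma}

\begin{stm}\label{cross}
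{\bf (Crossing a face of a brick)}
Let $\tau$ be a $(q-1)$-simplex of a jiggling, and $\mu$ an affine function
which vanishes on $\tau$ but at no vertex of its link. Let $K\subset\C_1$ be a
cubic $n$-manifold such that
$$K\cap B_\tau=\bigcup_{\mu(w)<0}B_{\tau w}.$$
Then $K+\p B_\tau$ is a cubic manifold equivalent to $K$.
\end{stm}

\noindent
We begin with some definitions. Let $F$ be a box of dimension $k\ge1$. A
{\it paving} of $\p F$ is a finite covering of $\p F$ by boxes contained in it,
called {\it tiles}, such that any $r\ge1$ tiles have either empty or
$(k-r)$-dimensional intersection. For $k\ge2$ the boundary of a tile is paved by
its non-empty intersections with the other tiles. By \ref{bricks}, the boxes
$B_{\s w}$ pave $\p B_\s$.

A {\it region} is a union of tiles, possibly empty. Given a region $A$, a
{\it filling} of $(F,A)$ is a sequence of $k$-dimensional boxes $R_1,\dots,R_N$
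with disjoint interiors and with union $F$, such that each {\it contact}
$$R_j\cap(A\cup R_1\cup\dots\cup R_{j-1})$$
is a union, possibly empty, of whole facets of $R_j$. A filling is a
{\it shelling} if every contact contains exactly one member of some pair of
opposite facets. Such a contact is a $(k-1)$-disk. We call $A$ {\it shellable}
if $(F,A)$ has a shelling.

We will use the following decomposition twice. Write $F=\Phi\times[0,L]$, where
$\Phi=\Phi\times0$ is a facet and $k\ge2$. Take a rational $\e>0$ smaller than
all positive heights of vertices of tiles. Then $F$ is the union of the box
$F^-=\Phi\times[\e,L]$ and the {\it prisms} $G\times[0,\e]$ over the tiles
$G\subset\Phi$. Such a prism meets any other prism, and any tile not contained
in $\Phi$, in a set $E\times[0,\e]$, where $E$ is empty or a tile of $\p G$.

\begin{stm}\label{fill}
{\bf (Fillings)}
Every pair $(F,A)$ has a filling.
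\end{stm}

\noindent{\bf Proof.}
For $k=1$ take $R_1=F$. For $k\ge2$ we use induction. Add first the prisms over
the tiles of $A$ lying in $\Phi$, and then the other prisms. Each prism meets $A$
and the preceding prisms in a set $E\times[0,\e]$, where $E\subset\p G$ is a
region, together with the whole bottom if $G\subset A$. So it can be filled by
the product of a filling of $(G,E)$ with $[0,\e]$.

It remains to fill $F^-$. Its boundary is paved by $\Phi\times\e$ and by the
truncated tiles not contained in $\Phi$; the dimension condition holds by the
choice of $\e$. The new region contains the whole facet $\Phi\times\e$. Repeat
this step for each of the $2k$ facets. The contact of the remaining box is its
whole boundary, and we add this box last.\qed

\begin{stm}\label{tile}
{\bf (Adding or removing a tile)}
Let $k\ge2$, and let $G$ be a tile not contained in the region $A$. Suppose that
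$G\cap A$ is shellable in $\p G$. Then $A$ is shellable if and only if $A\cup G$
is shellable.
\end{stm}

\noindent{\bf Proof.}
Use the decomposition above with $G\subset\Phi$. Identify $F$ with $F^-$ by an
increasing rational PL change of the last coordinate which fixes the positive
heights of the vertices of tiles. This identification takes boxes to boxes, so
it preserves shellability. We fill $F$ in three stages.

First add the prisms over the tiles of $A$ lying in $\Phi$. The contact of each
consists of its bottom and a lateral set $E\times[0,\e]$. Multiply a filling
given by \ref{fill} by $[0,\e]$. The contact of every resulting box contains its
bottom and not its top, as a shelling requires.

Next add $F^-$ and $G\times[0,\e]$, in an order which depends on the implication
being proved.
\begin{itemize}
\item To shell $(F,A\cup G)$ when $A$ is shellable, add $F^-$ first. Its contact
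is the copy of $A$. The contact of $G\times[0,\e]$ is then
$(G\cap A)\times[0,\e]$ together with the top and the bottom.
\item To shell $(F,A)$ when $A\cup G$ is shellable, add $G\times[0,\e]$ first.
Its contact is $(G\cap A)\times[0,\e]$. The contact of $F^-$ is then the copy of
$A\cup G$.
\end{itemize}
In both cases $F^-$ is shelled by assumption, and $G\times[0,\e]$ is shelled by
the product of a shelling of $(G,G\cap A)$ with $[0,\e]$.

Finally add the remaining prisms. The contact of each consists of its top and a
lateral set $E\times[0,\e]$, and we proceed as in the first stage.\qed

\begin{stm}\label{half}
{\bf (Regions cut off by a hyperplane)}
Let $k=\dim B_\s\ge1$, and let the link of $\s$ be realized as the boundary of a
simplicial convex $k$-polytope. Let $W$ be a non-empty proper set of its
vertices, strictly separated from the other vertices by a hyperplane. Then the
region $\bigcup_{w\in W}B_{\s w}$ is shellable.
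\end{stm}

\noindent{\bf Proof.}
We first show, by induction on $k$, that every single tile of $\p B_\s$ is
shellable. A tile which is a whole facet is shellable, with $R_1=B_\s$. This
covers the case $k=1$, and by \ref{bricks}(c) it gives one shellable tile for
every $k$. If $k\ge2$ and two tiles $G,G'$ meet, then $G\cap G'$ is a single tile
in the boundary of each. By \ref{tile}, the regions $G$, $G\cup G'$ and $G'$ are
either all shellable or all not. The claim follows, since $\p B_\s$ is connected.

We now prove the statement, again by induction on $k$. For $k=1$ the set $W$ is
a single vertex. For $k\ge2$ order the vertices by a generic linear function
whose lowest vertices form $W$, and add the tiles in this order. The first tile
is shellable. Any later $w\in W$ is neither the lowest nor the highest vertex of
the polytope, so it has both lower and higher neighbors. The vertex figure at $w$
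realizes the link of $\s w$, and in it the lower neighbors are cut off by a
hyperplane. By induction $B_{\s w}$ meets the preceding tiles in a shellable
region of $\p B_{\s w}$. Hence \ref{tile} applies.\qed

\mn
{\bf Proof of \ref{cross}.}
By $(*)$ and \ref{half}, the region $A=K\cap B_\tau$ is shellable. Subdivide the
lattice so that all boxes $R_j$ of a shelling are unions of cubes. For each $R_j$
choose a pair of opposite facets of which exactly one lies in the contact, and
orient the corresponding axis so that this facet is the lower one. List the cubes
of $R_j$ lexicographically. Each cube meets the preceding cubes of $R_j$ in a
union of its lower facets. Its full contact is therefore a union of facets which,
in the chosen direction, includes the lower facet and not the upper one. We get
a shelling of $(B_\tau,A)$ by cubes $Q_1,\dots,Q_M$.

Put $K_j=K+\p Q_1+\dots+\p Q_j$. Then $K_{j-1}\cap Q_j$ is contained in the
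contact of $Q_j$. Each facet in this contact either lies in $A$ and in no earlier
cube, or lies in exactly one earlier cube and not in $K$. So it belongs to
$K_{j-1}$. Thus $K_{j-1}\cap Q_j$ equals the contact, and $K_{j-1}\to K_j$ is a
cube move. Finally, $K_M=K+\p B_\tau$.\qed

\subsection{Proof of Theorem \ref{param}}

{\bf A. Reduction to the motion of one vertex.}
Divide $[0,1]$ so that consecutive submanifolds $V',V''$ are at Hausdorff
distance less than $\theta/8$. At the division points choose $\theta$-admissible
jigglings, using the given ones at the ends. A jiggling which is
$\theta$-admissible for $V'$ is $\theta/2$-admissible for $V''$. It has the same
marked simplices for both, by \ref{marked}, since $\eta+\theta/8<\theta/4$. So it
suffices to compare $K(V,T_0)$ and $K(V,T_1)$ for a fixed $V$ and two
$\theta/2$-admissible jigglings.

Only finitely many vertices influence $K(V,T)$. By \ref{jig}(b) we can change
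their positions one at a time. Hence we may assume that $T_0$ and $T_1$ are
$\theta^2/2$-admissible and differ only at one vertex $v$, with
$\dist(\ell(v),V)<d+1$.

\mn
{\bf B. The motion of one vertex.}
Take $p\in V$ nearest to $\ell(v)$. By \ref{marked}, in both jigglings a simplex
of the closed star of $v$ is marked exactly when it meets $P$. As long as $P$
misses the faces of dimension less than $q$ of a moving simplex $\s$, the point
$0$ stays off the boundary of $\lambda(\s)$. So the property of meeting $P$ does
not change.

We can therefore perturb the vertices of the star slightly, so that at both ends
any $q$ of their images under $\lambda$ are linearly independent. Now move $v$
from its first position to the second along a generic path in
$B(\ell(v),\delta)$. Let $X_s$ consist of the originally marked simplices which do
not contain $v$, and of the simplices which contain $v$ and meet $P$ at time $s$.
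Any simplex with a face in $X_s$ belongs to $X_s$. Put
$K_s=\bigcup_{\s\in X_s}B_\s$. This family connects $K(V,T_0)$ with $K(V,T_1)$.

The set $X_s$ changes only at finitely many moments. At each of them $P$ meets
exactly one simplex $\tau$ of dimension less than $q$ in the star. This simplex
contains $v$, has dimension $q-1$, and is met at an interior point. The vector
$\lambda(v)$ crosses transversally the hyperplane $\ker\nu\subset\R^q$ spanned by
the images of the other vertices of $\tau$. Put $\mu=\nu\circ\lambda$, with the
sign chosen so that $\mu(v)$ passes from positive to negative values. By general
position $\mu$ vanishes at no vertex of the link of $\tau$.

Only simplices containing $\tau$ can enter or leave $X_s$ at this moment.
Shortly before or after it, such a simplex $\s$ meets $P$ if and only if it has a
vertex $w$ with $\mu(w)\mu(v)<0$. Indeed, if there is no such vertex, then
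$\s\cap P$ lies in the face $\tau\setminus\{v\}$, which misses $P$. If there is
one, consider the barycentric coordinates of $0$ in the non-degenerate simplex
$\lambda(\tau w)$. Those at the vertices of $\tau$ are positive by continuity.
The coordinate $t_w$ is positive because $t_w\mu(w)+t_v\mu(v)=0$.

Thus just before the critical moment
$K_s\cap B_\tau=\bigcup_{\mu(w)<0}B_{\tau w}$, and just after it these tiles are
replaced by the tiles with $\mu(w)>0$. At non-critical moments $K_s$ is the union
of its $n$-dimensional boxes $B_\s$, so the change is $K_s\mapsto K_s+\p B_\tau$.
The initial complex is a cubic manifold: the whole chain starts at a cubic model,
and each step so far has been an equivalence. Applying \ref{cross} at the
successive critical moments completes the proof.\qed

\section{Applications}

\subsection{The dimension of the lattice}

\begin{stm}\label{dimension}
{\bf (Cubic Whitney theorem)}
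Every closed smooth $n$-manifold $V$ is PL homeomorphic to a cubic manifold in
$\R^{2n}$. If $2m\ge3(n+1)$, then $V$ is homeomorphic to a cubic manifold in
$\R^m$ if and only if it embeds smoothly in $\R^m$.
\end{stm}

\noindent{\bf Proof.}
The first statement follows from \ref{main} and Whitney's embedding theorem. The
second follows from \ref{main} and Haefliger's theorem \cite{Hae}: for
$2m\ge3(n+1)$, a closed smooth $n$-manifold which embeds topologically in $\R^m$
also embeds smoothly.\qed

\mn
\btl\ {\bf Remark.}
For $n=2^k\ge8$ the bound $2n$ is therefore sharp, since $\R P^n$ has no smooth
embedding in $\R^{2n-1}$. \btr

\subsection{The conjecture on cube moves}\label{sec:conj}

{\bf A. Statement.}
By \ref{param}, sufficiently fine cubic models of smoothly isotopic knots are
equivalent. The case $q=2$ of the next theorem shows that the conjecture of
\cite{HVV} is nevertheless false.

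\begin{stm}\label{frozen}
{\bf (Unknotted spheres with a frozen vertex)}
For every $q\ge1$ and $n\ge143q$ there is a cubic $n$-sphere $K\subset\R^{n+q}$
which is PL unknotted, and hence ambient isotopic to the boundary of an
$(n+1)$-cube, but is not equivalent to the boundary of any cube.
\end{stm}

\noindent
\btl\ {\bf Remark.}
One could try to relax the definition of a cube move, by asking only that the
facets of $Q$ lying in $K$ form a disk and that $K+\p Q$ be a manifold. This gives
nothing new. The interior of the complementary disk is then open in $K+\p Q$, by
invariance of domain, so no other face of $K$ can touch it. \btr

\mn
{\bf B. Unions of orthants.}
For a non-constant function $f:\{\pm1\}^k\to\{\pm1\}$, let $U_f\subset\R^k$ be the
union of the closed orthants on which $f=1$. We call $f$ {\it tame} if a PL
homeomorphism of $\R^k$ takes $U_f$ to a half-space. In that case $-f$ is tame as
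well.

Let $S_f(x)$ be the set of {\it sensitive} coordinates of $x$, that is, of those
whose change alone changes $f(x)$. We call $x$ {\it free} if $f(y)=f(x)$ for all
$y$ which agree with $x$ on $S_f(x)$. Hall's example provides a tame function $f$
of $12$ variables which equals $1$ at all its free points, see \ref{hall}. Block
composition, a standard operation on Boolean functions, lets us remove the free
points on both sides.

\begin{stm}\label{nofree}
{\bf (A function without free points)}
For every $k\ge144$ there is a tame function of $k$ variables with no free points.
\end{stm}

\noindent{\bf Proof.}
Both properties survive the addition of dummy variables, so let $k=144$. Take
Hall's function $f$ and a point $s$ with $f(s)=-1$. For
$x_1,\dots,x_{12}\in\{\pm1\}^{12}$ put
$$F(x_1,\dots,x_{12})=f\big(s_1f(x_1),\dots,s_{12}f(x_{12})\big).$$
In the $i$-th block choose a PL homeomorphism $\R^{12}\to\R^{11}\times\R$ which
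takes $U_{\pm s_if}$ to $\R^{11}\times\R_\pm$. The product of these maps takes
$U_F$ to $\R^{132}\times U_f$. So $F$ is tame.

Suppose that $x=(x_1,\dots,x_{12})$ is free for $F$, and put $y_i=s_if(x_i)$. The
$j$-th coordinate of the $i$-th block is sensitive exactly when $i\in S_f(y)$ and
$j\in S_f(x_i)$. The blocks with $i\notin S_f(y)$ can thus be changed arbitrarily
without changing $F$. Hence $y$ is free for $f$, and $f(y)=1$.

Now let $i\in S_f(y)$. Changing $x_i$ outside $S_f(x_i)$ does not change $F$, so it
does not change $f(x_i)$. Hence $x_i$ is free, $f(x_i)=1$ and $y_i=s_i$. Thus $s$
agrees with the free point $y$ on $S_f(y)$. This gives $f(s)=1$, a
contradiction.\qed

\mn
{\bf C. Proof of Theorem \ref{frozen}.}
Write $n+q=m_1+\dots+m_q$ with all $m_r\ge144$, and take functions $F_r$ of $m_r$
variables as in \ref{nofree}. Put $\Sigma_r=\p U_{F_r}$ and $I_r=[-1,1]^{m_r}$, and
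consider the subcomplex
$$N=(U_{F_1}\cap I_1)\times(\Sigma_2\cap I_2)\times\dots\times(\Sigma_q\cap I_q)$$
of $\C_1$. By tameness and the PL invariance of links, a PL homeomorphism of
$\p I_r$ takes $U_{F_r}\cap\p I_r$ to the part of $\p I_r$ lying in a coordinate
half-space. Extend these homeomorphisms conewise linearly and take their product.
It is a PL homeomorphism of $\R^{n+q}$ which takes $N$ to a box of dimension $n+1$.
Hence $K=\p N$ is a PL unknotted cubic $n$-sphere. Near the origin it coincides with
$\Sigma=\Sigma_1\times\dots\times\Sigma_q$.

We claim that if a cubic manifold $K'$, in any subdivision of the lattice,
coincides with $\Sigma$ near $0$, then it has no cube move across a cube
$Q\ni0$. The faces of the lattice containing $0$ correspond to partial sign
vectors. Such a face lies in $K'$ exactly when, for each $r$, the function $F_r$
is non-constant on the completions of its $r$-th block. In particular, an $n$-face
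of $K'$ has exactly $m_r-1$ signs in the $r$-th block.

Suppose that $Q$ gives a cube move, and let $x$ be its partial sign vector. Let $S$
be the set of coordinates whose deletion from $x$ gives an $n$-face of $K'$. Since
$K'\cap Q$ contains $0$ and is a union of facets, $S\ne\emptyset$. So $x$ has one
complete block $x_r$, each of its other blocks represents a top-dimensional face
of the corresponding factor of $\Sigma$, and $S=S_{F_r}(x_r)$. The face $x|_S$ lies
in none of the facets which form $K'\cap Q$, so it is not a face of $K'$. This
means that $F_r$ is constant on the completions of $x_r|_S$. Thus $x_r$ is free,
which is impossible. The claim is proved.

Subdivisions, and cube moves across cubes not containing $0$, do not change the
germ at $0$. Hence every cubic manifold equivalent to $K$ coincides with $\Sigma$
near $0$, and has no cube move there. But the boundary of a cube, after a
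subdivision, has a cube move at each of its points: take any small cube inside it
which contains the point.\qed

\section{Appendix: Hall's example}

The facets of the $k$-dimensional cross-polytope correspond to the points of
$\{\pm1\}^k$, and the cones over them are the orthants. A {\it partial shelling} is
a sequence of distinct facets in which each facet after the first meets the union
of the preceding ones in a non-empty union of its codimension one faces. Hall's
theorem (\cite{Ha}, see also \cite[Section 4]{CCMW}) states that {\it the
$12$-dimensional cross-polytope has a partial shelling which cannot be extended to
one containing all the facets}.

\subsection{The associated function}

\begin{stm}\label{hall}
{\bf (Hall's function)}
There is a tame function $f$ of $12$ variables such that $f(x)=1$ at every free
point $x$.
\end{stm}

\noindent{\bf Proof.}
Extend Hall's partial shelling as far as possible, and let $f=1$ exactly on its
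facets. Their union $B$ is a shellable proper subcomplex of a sphere, hence a PL
ball. By the disk theorem \cite[Chapter 3]{RS}, a PL homeomorphism of the sphere
takes $B$ to a hemisphere. So $f$ is tame.

Let $x$ be free with $f(x)=-1$. The set $S_f(x)$ is non-empty, since $f$ is
non-constant. A face of the facet $x$ which omits a coordinate from $S_f(x)$ lies in
a codimension one face shared with a facet of $B$. A face which retains all of
$S_f(x)$ does not lie in $B$, since $x$ is free. Thus $x$ extends the partial
shelling, a contradiction.\qed

\begin{thebibliography}{CCMW}

\bibitem[BHV]{BHV} M.~Boege, G.~Hinojosa and A.~Verjovsky, Any smooth knot
$\mathbb S^n\hookrightarrow\R^{n+2}$ is isotopic to a cubic knot contained in the
canonical scaffolding of $\R^{n+2}$, {\it Rev. Mat. Complut.} {\bf 24} (2011);
arXiv:0905.4053.

\bibitem[BM]{BM} H.~Bruggesser and P.~Mani, Shellable decompositions of cells and
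spheres, {\it Math. Scand.} {\bf 29} (1971), 197--205.

\bibitem[CCMW]{CCMW} J.~Chalopin, V.~Chepoi, S.~Moran and M.~K.~Warmuth, Unlabeled
sample compression schemes and corner peelings for ample and maximum classes,
{\it J. Comput. System Sci.} {\bf 127} (2022); arXiv:1812.02099.

\bibitem[DHV]{DHV} J.~P.~D\'\i az, G.~Hinojosa and A.~Verjovsky, Cubulated moves for
2-knots, arXiv:1708.07761.

\bibitem[DSS]{DSS} N.~P.~Dolbilin, M.~A.~Shtan'ko and M.~I.~Shtogrin, Cubic
manifolds in lattices, {\it Russian Acad. Sci. Izv. Math.} {\bf 44} (1995), 301--313.

\bibitem[Fu]{Fu} L.~Funar, Cubulations, immersions, mappability and a problem of
Habegger, {\it Ann. Sci. \'Ecole Norm. Sup.} (4) {\bf 32} (1999), 681--700;
arXiv:math/9804046.

\bibitem[Hae]{Hae} A.~Haefliger, Plongements diff\'erentiables dans le domaine
stable, {\it Comment. Math. Helv.} {\bf 37} (1962/63), 155--176.

\bibitem[Hal]{Ha} H.~T.~Hall, {\it Counterexamples in discrete geometry}, Ph.D.
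thesis, University of California, Berkeley, 2004.

\bibitem[HVV]{HVV} G.~Hinojosa, A.~Verjovsky and C.~Verjovsky Marcotte, Cubulated
moves and discrete knots, {\it J. Knot Theory Ramifications} {\bf 22} (2013);
arXiv:1302.2133.

\bibitem[Iv]{Iv} N.~V.~Ivanov, Cubes and cubical chains and cochains in
combinatorial topology, arXiv:2012.13104.

\bibitem[JW]{JW} E.~J.~Janse van Rensburg and S.~G.~Whittington, The BFACF algorithm
and knotted polygons, {\it J. Phys. A} {\bf 24} (1991), 5553--5567.

\bibitem[RS]{RS} C.~P.~Rourke and B.~J.~Sanderson, {\it Introduction to
piecewise-linear topology}, Springer, 1972.

\bibitem[SZ]{SZ} A.~Schwartz and G.~M.~Ziegler, Construction techniques for cubical
complexes, odd cubical 4-polytopes, and prescribed dual manifolds,
{\it Experiment. Math.} {\bf 13} (2004); arXiv:math/0310269.

\bibitem[Wh]{Wh} H.~Whitney, {\it Geometric integration theory}, Princeton
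University Press, 1957.

\end{thebibliography}
\end{document}
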